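\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\Omega}
\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Optimal data for the fractional KPZ equation]{The KPZ equation with fractional diffusion: optimal summability of the source and global existence for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

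\begin{abstract}
We study the problem
$$
(P)\left\{\begin{array}{rcll}
u_t+\Ds u&=&|\n u|^\a+f&\text{in }\O_T=\O\times(0,T),\\
u&=&0&\text{in }(\R^N\setminus\O)\times(0,T),\\
u(x,0)&=&0&\text{in }\O,
\end{array}\right.
$$
in a bounded $C^{1,1}$ domain, with $\frac12<s<1$ and $N>2s$. Let $\kappa=(2s-1)\frac{\a}{\a-1}$. For every $\a>1$ and $m\ge1$, we prove that $(P)$ has a weak solution for all nonnegative $f\in L^m(\O_T)$ if and only if $m\ge (N+\min\{2s,\kappa\})/\kappa$ and $(\a,m)\ne(\frac{N+2s}{N+1},1)$. Neither $f$ nor $T$ has to be small. When $\a>2s$, the threshold lies strictly below the scaling exponent $(N+2s)/\kappa$. For $\a<\frac{s}{1-s}$, we show that the scaling exponent is the exact threshold for local solvability with zero trace on $\partial\O$.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Kardar, Parisi and Zhang \cite{KPZ} proposed the equation $u_t-\Delta u=|\n u|^2+f$ for the height of a growing interface, $f$ being the rate of deposition. Replacing Brownian motion by a stable process, and the square by a general power, leads to
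\begin{equation}\label{P}
\left\{\begin{array}{rcll}
u_t+\Ds u&=&|\n u|^\a+f&\text{in }\O_T=\O\times(0,T),\\
u&=&0&\text{in }(\R^N\setminus\O)\times(0,T),\\
u(x,0)&=&0&\text{in }\O.
\end{array}\right.
\end{equation}
Throughout, $\O\subset\R^N$ is a bounded $C^{1,1}$ domain, $\frac12<s<1$, $N>2s$, $\a>1$, $f\ge0$, and
$$
\Ds w(x)=a_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{w(x)-w(y)}{|x-y|^{N+2s}}\,dy
$$
is the operator with symbol $|\xi|^{2s}$. Our aim is to find all pairs $(\a,m)$ for which \eqref{P} can be solved whenever $f\in L^m(\O_T)$.

The starting point is the work of Abdellaoui, Peral, Primo and Soria \cite{APPS}. They treat $L^1$ data when $\a<\frac{N+2s}{N+1}$. In the range $\frac{N+2s}{N+1}\le\a<\frac{s}{1-s}$, their Theorem 1.4 gives a solution for a short time, in a weighted Sobolev space, provided that
\begin{equation}\label{old}
m>\max\Big\{\frac{N+2s}{s(2s-1)},\ \frac{N+2s}{s-\a(1-s)}\Big\}.
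\end{equation}
Their Theorem 1.3 reaches the space $L^\a(0,T;W^{1,\a}_0(\O))$, again for a short time, when $s$ is close to $1$ and $\a<\frac{2s-1}{(1-s)(N+2s)}$. They leave the optimality of these results open. They also prove that there is no solution in the latter space for $\a>\frac1{1-s}$ and bounded $f\not\equiv0$. A variant with a nonlocal gradient is studied in \cite{AABL}.

For continuous data, Barles and Topp \cite{BT} construct global viscosity solutions, which satisfy the boundary condition in a generalized sense. Quaas and Rodr\'{\i}guez \cite{QR} show that the boundary values can indeed be lost when $1+s<\a<\frac s{1-s}$. For unbounded $f$, the exponent suggested by scaling is
$$
m_*=\frac{N+2s}{\kappa},\qquad\text{where}\quad\kappa=(2s-1)\a',\quad \a'=\frac{\a}{\a-1}.
$$
On the torus, Goffi \cite{Go} proves integral and H\"older a priori estimates for $m>m_*$, and maximal regularity in part of that range. For $s=1$ and $\a>2$, maximal regularity for $m>m_*$ is due to Cirant \cite{Ci}, and the endpoint is treated by Kong and Zeng \cite{KZ}.

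We show that solvability of \eqref{P} is governed by the exponent
$$
m_c=\frac{N+\min\{2s,\kappa\}}{\kappa}=
\begin{cases}
\dfrac{N+2s}{(2s-1)\a'}&\text{if }\a\le2s,\\[3mm]
1+\dfrac{N}{(2s-1)\a'}&\text{if }\a>2s,
\end{cases}
$$
which is strictly smaller than $m_*$ when $\a>2s$. We call $(\a,m)\in(1,\infty)\times[1,\infty]$ \emph{admissible} if
$$
m\ge m_c\qquad\text{and}\qquad(\a,m)\ne\Big(\frac{N+2s}{N+1},1\Big).
$$
Weak solutions are defined by duality, as in \cite{APPS}. Supersolutions are nonnegative and are understood in the sense of distributions. See Definitions \ref{weak} and \ref{super}.

\begin{Theorem}\label{T1}
Let $(\a,m)$ be admissible. For every $T>0$ and every nonnegative $f\in L^m(\O_T)$, problem \eqref{P} has a weak solution $u$ in $\O_T$. It is minimal: $u\le Z$ in $\O_{T'}$ for every supersolution $Z$ in $\O_{T'}$, $T'\le T$. If $\a>2s$, then $u$ is bounded.
\end{Theorem}

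The condition on $(\a,m)$ cannot be weakened, even for short times.

\begin{Theorem}\label{T2}
If $(\a,m)$ is not admissible, there is a nonnegative $f\in L^m(\O_T)$ such that \eqref{P} has no supersolution, and hence no weak solution, in $\O_{T'}$ for any $T'\in(0,T]$.
\end{Theorem}

Theorem \ref{T1} has no upper bound on $\a$. This is compatible with the non existence theorem of \cite{APPS}, because a weak solution vanishes outside $\O$ but need not have zero trace on $\partial\O$. If zero trace is required, we obtain a second sharp threshold in the whole existence range of \cite{APPS}.

\begin{Theorem}\label{T3}
Let $1<\a<\frac s{1-s}$ and let $(\a,m)$ be admissible. For $0\le f\in L^m(\O_T)$, let $u$ be the minimal solution.
\begin{enumerate}
\item If $\a\le2s$, then $u\in L^\a(0,T;W^{1,\a}_0(\O))$.
\item If $\a>2s$ and $m\ge m_*$, then $u\in L^\a(0,T';W^{1,\a}_0(\O))$ for some $T'>0$. One cannot take $T'=T$ when $f$ is a large constant.
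\item If $\a>2s$ and $m<m_*$, there is a nonnegative $f\in L^m(\O_T)$ for which no supersolution belongs to $L^1(0,T';W^{1,1}_0(\O))$, for any $T'\in(0,T]$.
\end{enumerate}
\end{Theorem}

For example, let $N=2$, $s=\frac34$ and $\a=2$. Condition \eqref{old} gives short time existence for $m>14$. By the theorems above, the problem is solvable for all data and all times exactly when $m\ge3$, and locally solvable with zero trace exactly when $m\ge\frac72$. As in the two theorems of \cite{APPS} quoted above, the initial datum is zero. We do not discuss other initial data, or the exact behavior of the trace for $\a\ge\frac s{1-s}$.

The reason for the gain over scaling is that a source depending only on $t$ creates no gradient. If $m=1+N/\kappa$, subtracting a multiple of $\int f^m(x,t)\,dx$ from $f$ leaves a positive part that is small in the scale invariant space $L^\infty_tL^{N/\kappa}_x$. This produces a global supersolution. The main difficulty is to pass from a supersolution to a solution, since for $\a\ge2s$ the diffusion does not by itself prevent $|\n u|^\a$ from concentrating along approximations. We exclude concentration by an almost Lipschitz estimate that holds outside a set of small measure.

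Several of our tools have well known origins. The potential estimates use the method of Hedberg \cite{He} and Adams \cite{Ad}, and their application to gradient sources follows \cite{HMV,Ng}. The iteration in Section \ref{S4} is a perturbation argument in the spirit of \cite{Ca}. Intrinsic cylinders were used to gain integrability for first order Hamilton--Jacobi equations in \cite{CPT}. Bernstein type arguments for nonlocal equations appear in \cite{BLT}, and our lower bound for the fractional Laplacian of a derivative is modeled on \cite{CV}. The non existence proofs use test functions in the tradition of \cite{BP} and, at the boundary, \cite{So}.

Section \ref{S2} contains the definitions and the linear facts that we need. Supersolutions are constructed in Section \ref{S3}, and the interior gradient estimate is proved in Section \ref{S4}. Section \ref{S5} deals with non existence and Section \ref{S6} with existence.

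\section{Preliminaries and notions of solution}\label{S2}

We write $D=N+2s$, $L=\partial_t+\Ds$, $L^*=-\partial_t+\Ds$, $\d(x)=\operatorname{dist}(x,\R^N\setminus\O)$ and $\jx=(1+|x|^2)^{1/2}$. Since $2s>1$, the function $\Ds\jx$ is bounded. Note that
$$
\kappa>D\iff\a<\frac{D}{N+1},\qquad \kappa\ge2s\iff\a\le2s,\qquad \kappa>s\iff\a<\frac s{1-s}.
$$
For $X=(x,t)$, put $\|X\|=|x|+|t|^{1/2s}$. This defines a distance whose balls $Q_r(X)$ have measure $cr^D$. Functions on $\O_T$ are extended by zero, $\|\cdot\|_q$ is the norm of $L^q(\O_T)$, and
$$
I_ah(X)=\iint\|X-Y\|^{a-D}h(Y)\,dY .
$$

Let $0\le c<1$. The regularity of $\O$ gives
\begin{equation}\label{dist}
\int_{B_r(x)\cap\O}\d^{-c}\,dy\le Cr^N\max\{r,\d(x)\}^{-c}.
\end{equation}
If $|w(x)-w(y)|\le|x-y|^c$ in $\R^N$ and $|\n^2w|\le\d^{c-2}$ in $\O$, then splitting the integral at $|x-y|=\d(x)/2$ gives
\begin{equation}\label{split}
|\Ds w|\le C\d^{c-2s}\quad\text{in }\O.
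\end{equation}
We fix smooth cutoffs $0\le\psi_\e\le1$ with $\psi_\e=0$ on $\{\d\le\e\}$, $\psi_\e=1$ on $\{\d\ge2\e\}$ and $|\n^k\psi_\e|\le C_k\e^{-k}$. We shall also use the identity
$$
\Ds(\chi w)=\chi\Ds w+\mathcal C_\chi w,\qquad
\mathcal C_\chi w(x)=a_{N,s}\,\mathrm{P.V.}\int\frac{(\chi(x)-\chi(y))w(y)}{|x-y|^{D}}\,dy .
$$

Let $P(x,t)$ be the heat kernel of $\Ds$ in $\R^N$, extended by zero for $t\le0$. Let $P_\O(x,y,t)$ be the Dirichlet heat kernel and
$$
\G h(x,t)=\int_0^t\!\!\int_\O P_\O(x,y,t-\tau)h(y,\tau)\,dy\,d\tau .
$$
The following facts are known. See \cite{BJ} for (1), \cite{CKS,KR} for (2), and \cite{RS} for (3).

\begin{Lemma}\label{known}
\begin{enumerate}
\item For $t>0$ and $k\ge0$, $|\n^kP(X)|\le C_kt\|X\|^{-D-k}$ and $|P_t(X)|\le C\|X\|^{-D}$.
\item For $0<t\le T$ and $x,y\in\O$,
$$
P_\O\asymp\Big(1\wedge\frac{\d^s(x)}{\sqrt t}\Big)\Big(1\wedge\frac{\d^s(y)}{\sqrt t}\Big)P(x-y,t),\qquad
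|\n_xP_\O|\le\frac{CP_\O}{\d(x)\wedge t^{1/2s}} .
$$
\item The solution of $\Ds\phi_0=1$ in $\O$, $\phi_0=0$ outside $\O$, is smooth in $\O$, with $\phi_0\asymp\d^s$ and $|\n\phi_0|\le C\d^{s-1}$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lin}
Let $*$ denote convolution in $\R^{N+1}$.
\begin{enumerate}
\item If $0\le h\in L^1(\O_T)$, then $|\n(P*h)|\le CI_{2s-1}h$ and $|\n\G h|\le C(I_{2s-1}h+\d^{s-1}I_sh)$.
\item For the same $h$, $\|\d^{-s}P*h\|_1+\|\d^{-2s}\G h\|_1\le C\|h\|_1$.
\item If $0\le h\in C_c(\R^{N+1})$, then $P*h(X_0)-P*h(X)\le C\|X-X_0\|\,I_{2s-1}h(X_0)$.
\item If $0\le\varphi\in C_c^\infty(\O_T)$, the solution $\phi=\G^*\varphi$ of the backward Dirichlet problem $L^*\phi=\varphi$ is smooth in $\O\times[0,T]$ and vanishes near $t=T$. Moreover, $0\le\phi\le C\d^s$ and $|\n\phi|\le C\d^{s-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Lemma \ref{known}, $|\n P(X)|\le C\|X\|^{2s-1-D}$ and
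$$
|\n_xP_\O|\le C\big(t^{1-1/2s}+\d^{s-1}(x)\,t^{1/2}\big)\|(x-y,t)\|^{-D}.
$$

(2) A dyadic decomposition and \eqref{dist} give
$$
\int_\O P(x-y,t)\d^{-s}(x)\,dx\le C/\max\{\sqrt t,\d^s(y)\},
$$
which proves the first bound. It also gives
$$
\int_\O P_\O(x,y,t)\d^{-2s}(x)\,dx\le C\min\{t^{-1/2}\d^{-s}(y),\,t^{-3/2}\d^s(y)\}.
$$
The integral of the right hand side over $t>0$ is finite and independent of $y$.

(3) It suffices to show that $P(X)-P(Y)\le Cd\|X\|^{-N-1}$, where $d=\|X-Y\|$. If $\|X\|\le2d$, use $P(X)\le C\|X\|^{-N}$ and $P(Y)\ge0$. Otherwise, the bounds on $\n P$ and $P_t$ give $|P(X)-P(Y)|\le Cd\|X\|^{-N-1}+Cd^{2s}\|X\|^{-D}$, and the first term dominates.

(4) The bounds follow from Lemma \ref{known} as in (1). Time derivatives of $\phi$ fall on $\varphi$, so they are all bounded. Interior elliptic regularity, applied repeatedly to $\Ds\partial_t^k\phi=\partial_t^k\varphi+\partial_t^{k+1}\phi$, gives smoothness.
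\end{proof}

\begin{Definition}\label{weak}
A \emph{weak solution} of \eqref{P} is a function $u\in C([0,T];L^1(\O))$, extended by zero, such that $|\n u|^\a\d^s\in L^1(\O_T)$ and
$$
\iint_{\O_T}u\varphi=\iint_{\O_T}(|\n u|^\a+f)\,\G^*\varphi\qquad\text{for all }\varphi\in L^\infty(\O_T).
$$
Equivalently, $u=\G(|\n u|^\a+f)$. Here $\n u$ is the weak gradient in $\O$.
\end{Definition}

\begin{Definition}\label{super}
A \emph{supersolution} of \eqref{P} in $\O_T$ is a nonnegative $Z\in(L^1+L^\infty)(\R^N\times(0,T))$ such that $|\n Z|^\a\in L^1_{loc}(\O_T)$ and
\begin{equation}\label{sup}
\iint Z\,L^*\varphi\ge\iint(|\n Z|^\a+f)\varphi\qquad\text{for all }0\le\varphi\in C_c^\infty(\O_T).
\end{equation}
\end{Definition}

Every weak solution is a supersolution. If $Z$ is a supersolution, so is $Z\one_\O$, since $L^*\varphi\le0$ outside $\O$.

Extend $Z$ by zero for $t<0$. Inserting increasing cutoffs in time and using $Z\ge0$, we see that \eqref{sup} holds for all $0\le\varphi\in C_c^\infty(\O\times(-\infty,T))$. Let $w^\e$ denote the convolution of $w$ with a nonnegative mollifier supported in $B_\e\times(0,\e)$. Then, by Jensen's inequality,
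\begin{equation}\label{moll}
LZ^\e\ge|\n Z^\e|^\a+f^\e\quad\text{in }\{\d>\e\}\times[0,T].
\end{equation}
The same holds with a constant $A$ in front of the gradient term in both \eqref{sup} and \eqref{moll}.

We call a function $w$ on $\R^N\times[t_1,t_2]$ \emph{regular} if $w,w_t,\n w,\n^2w$ are bounded and continuous. The next lemma is standard; compare \cite{DI}.

\begin{Lemma}\label{classical}
Let $a,b>0$. Let $V=V(x)\ge0$, $g$ and $w_0$ be smooth and bounded together with all their derivatives. Then
\begin{equation}\label{cl}
w_t+a\Ds w+Vw=b|\n w|^\a+g
\end{equation}
has a solution with $w(\cdot,t_1)=w_0$ in $C([t_1,t_2];C_b^{1+2s+\eta})\cap C^1([t_1,t_2];C^1_b)$, for some $\eta>0$.

Moreover, let $w_1$ and $w_2$ be a classical subsolution and supersolution of \eqref{cl} in $U\times(t_1,t_2]$, with $U$ open. Suppose that their gradients are bounded in $\R^N$ and that $w_1-w_2$ is bounded above. If $w_1\le w_2$ outside $U$ and at $t=t_1$, then $w_1\le w_2$.
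\end{Lemma}

\begin{proof}
The difference $w_1-w_2$ satisfies a linear inequality with bounded drift. Hence $w_1-w_2-\e(\jx+C(t-t_1))$ has no positive maximum if $C$ is large, and comparison follows as $\e\to0$.

For existence, multiply $|\xi|^\a$ by a cutoff equal to $1$ for $|\xi|\le M$. Since $\|\n P(\cdot,t)\|_{L^1}=Ct^{-1/2s}$ is integrable at $0$, Duhamel's formula and the contraction principle give a solution in $C([t_1,t_2];C^1_b)$. The Duhamel integral gains any number of derivatives less than $2s$ in H\"older spaces. The nonlinearity costs one derivative and is of class $C^{1,\min\{1,\a-1\}}$. Finitely many iterations therefore give the stated regularity in $x$. Regularity in $t$ follows by interpolation and from the equation. Finally, the maximum principle applied to $w$ and to $\partial_ew$ gives
$$
\|w\|_\infty\le\|w_0\|_\infty+(t_2-t_1)\|g\|_\infty,
$$
$$
\|\n w\|_\infty\le\|\n w_0\|_\infty+(t_2-t_1)\big(\|\n g\|_\infty+\|\n V\|_\infty\|w\|_\infty\big).
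$$
Thus the cutoff is inactive for large $M$.
\end{proof}

\section{Potential estimates and construction of supersolutions}\label{S3}

Let $R$ be the diameter of $\O_T$ for the distance $\|\cdot\|$. We use the Morrey norm
$$
[h]_q=\sup_{X\in\O_T,\ 0<r\le R}r^{\kappa-D/q}\|h\|_{L^q(Q_r(X))}.
$$
Then $[h]_1+\|h\|_q\le C[h]_q$, and
\begin{equation}\label{emb}
[h]_q\le C\|h\|_m\qquad\text{if }m\ge\max\{q,m_*\}.
\end{equation}
For $h\ge0$, $X\in\O_T$, $r>0$ and $0<a<\kappa$, a dyadic decomposition gives
\begin{equation}\label{tail}
\iint_{\|X-Y\|\ge r}\|X-Y\|^{a-D}h(Y)\,dY\le Cr^{a-\kappa}[h]_1 .
\end{equation}
Put $\gamma=\a(1-s)$, $\J_0=I_{2s-1}$ and $\J_1=I_{2s-1}+\d^{s-1}I_s$. We record that
\begin{equation}\label{ids}
\a(\kappa-2s+1)=\kappa,\qquad\a(\kappa-s)=\kappa-\gamma .
\end{equation}

\begin{Lemma}\label{pot}
Assume that $q>1$, or that $q=1$ and $\kappa>D$. Let $\J=\J_0$, or let $\J=\J_1$ with $\a<\frac s{1-s}$ and $q\gamma<1$. Then, for $h\ge0$ on $\O_T$,
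\begin{equation}\label{pot1}
\|(\J h)^\a\|_q\le C[h]_q^{\a-1}\|h\|_q,\qquad[(\J h)^\a\one_{\O_T}]_q\le C[h]_q^\a .
\end{equation}
\end{Lemma}

\begin{proof}
We start with the first inequality for $q>1$. Let $\mathcal M$ be the maximal operator for the balls $Q_r$. By \eqref{tail}, $I_{2s-1}h\le Cr^{2s-1}\mathcal Mh+Cr^{2s-1-\kappa}[h]_1$. Optimizing in $r$ gives $(I_{2s-1}h)^\a\le C[h]_1^{\a-1}\mathcal Mh$, which settles $\J_0$.

For $\J_1$ we have $\gamma<s<\kappa$, so $I_sh\le r^{s-\gamma}I_\gamma h+Cr^{s-\kappa}[h]_1$. Optimizing and using \eqref{ids},
$$
(\d^{s-1}I_sh)^\a\le C[h]_1^{\a-1}\d^{-\gamma}I_\gamma h .
$$
By \eqref{dist}, $I_\gamma(\d^{-c}\one_{\O_T})\le C\d^{\gamma-c}$ whenever $\gamma<c<1$. Since $q\gamma<1$, we can choose such a $c$ with $\gamma+c(q-1)<1$. H\"older's inequality gives
$$
(I_\gamma h)^q\le C\d^{(\gamma-c)(q-1)}I_\gamma(h^q\d^{c(q-1)}).
$$
By the symmetry of the kernel,
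$$
\iint_{\O_T}(\d^{-\gamma}I_\gamma h)^q\le C\iint_{\O_T}h^q\d^{c(q-1)}I_\gamma(\d^{-\gamma-c(q-1)}\one_{\O_T})\le C\|h\|_q^q ,
$$
as required.

If $q=1$, then $\a<\frac D{N+1}$. By \eqref{dist}, the kernels $\|X-Y\|^{-N-1}$ and $\d^{s-1}(x)\|X-Y\|^{-N-s}$ are bounded in $L^\a(\O_T)$, uniformly in $Y$. Hence $\|\J h\|_\a\le C\|h\|_1$, and the first inequality follows.

For the second inequality, fix $Q_r=Q_r(X)$ and write $h=h_1+h_2$ with $h_1=h\one_{Q_{2r}}$. The first inequality gives $\|(\J h_1)^\a\|_q\le C[h]_q^\a r^{D/q-\kappa}$. In $Q_r\cap\O_T$, by \eqref{tail} and \eqref{ids},
$$
(I_{2s-1}h_2)^\a\le C[h]_q^\a r^{-\kappa}
$$
and, in the case of $\J_1$, $(\d^{s-1}I_sh_2)^\a\le C[h]_q^\a r^{-\kappa}(r/\d)^\gamma$. We conclude by \eqref{dist} with $c=q\gamma$.
\end{proof}

\begin{Corollary}\label{fix}
Under the hypotheses of Lemma \ref{pot}, for every $A>0$ there is $\e_A\in(0,1)$ with the following property. If $g\ge0$ and $[g]_q\le\e_A$, there is $\Theta\ge0$ on $\O_T$ such that
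$$
\Theta=g+A(\J\Theta)^\a\ \text{ in }\O_T,\qquad[\Theta]_q\le2[g]_q,\qquad\|\Theta\|_q\le2\|g\|_q .
$$
\end{Corollary}

\begin{proof}
Choose $\e_A$ with $AC(2\e_A)^{\a-1}\le\frac12$, where $C$ is the constant in \eqref{pot1}. The sequence $\Theta_0=0$, $\Theta_{k+1}=g+A(\J\Theta_k)^\a\one_{\O_T}$ is increasing and satisfies both bounds by induction. Take its limit.
\end{proof}

In the rest of this section and in Section \ref{S4}, $(\a,m)$ is admissible. Since $\O_T$ is bounded, we may assume there that $m<\infty$, and that $m=m_c$ if $\a>2s$. Put
$$
q=m\quad\text{if }\a\le2s,\qquad q=m-1=N/\kappa>1\quad\text{if }\a>2s.
$$
If $q>1$, let $p=\a q$. If $q=1$, admissibility gives $\kappa>D$, and we fix $p\in(\a,\frac D{N+1})$. In both cases $p>\a$.

\begin{Proposition}\label{barrier}
Let $A\ge1$ and $0\le h\in L^m(\O_T)$. There are nonnegative $\Theta\in L^1(\O_T)$ and $\lambda\in L^1(0,T)$ such that
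$$
z=P*\Theta+\int_0^t\lambda(\tau)\,d\tau
$$
satisfies $Lz\ge A|\n z|^\a+h$ in $\mathcal D'(\O_T)$, and
\begin{equation}\label{b1}
\|I_{2s-1}\Theta\|_p^p\le C\|h\|_q^q .
\end{equation}
If $\a\le2s$, then $\lambda$ is constant. If $\a>2s$, then
\begin{equation}\label{b2}
\|\lambda\|_{L^1(0,T)}\le C\|h\|_m^m,\qquad z\le C(1+\|h\|_m^m)\ \text{ in }\O_T .
\end{equation}
The constants $C$ depend on $A$ but not on $h$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lin}(1), we can fix $A_1$ such that $A|\n(P*\Theta)|^\a\le A_1(\J_0\Theta)^\a$ for all $\Theta\ge0$. We choose $\lambda$ so that $g=(h-\lambda)_+$ satisfies $[g]_q\le\e_{A_1}$.

If $\a\le2s$, a large constant will do, by \eqref{emb}. If $\a>2s$, take
$$
\lambda(t)=2\e_{A_1}^{-q}\int_\O h^m(x,t)\,dx .
$$
Since $\lambda g^q\le h^{q+1}=h^m$, we have $\int_\O g^q\,dx\le\e_{A_1}^q/2$ for a.e.\ $t$. Since $\kappa q=N$, this gives $[g]_q\le\e_{A_1}$.

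Let $\Theta=g+A_1(\J_0\Theta)^\a$ be given by Corollary \ref{fix}. Then $Lz=\Theta+\lambda\ge h+A|\n z|^\a$. Estimate \eqref{b1} follows from \eqref{pot1} if $q>1$. If $q=1$, it follows from $\|I_{2s-1}\Theta\|_p\le C\|g\|_1\le C$. Finally, if $\a>2s$, then $\kappa<2s$ and $P*\Theta\le CI_{2s}\Theta\le CR^{2s-\kappa}[\Theta]_1\le C$ in $\O_T$.
\end{proof}

\section{Interior gradient regularity for the approximating problems}\label{S4}

\subsection{A Lipschitz estimate for the homogeneous equation}
We need an estimate that remains uniform when either the diffusion or the gradient term degenerates.

\begin{Lemma}\label{bern}
Let $a,b\in(0,1]$ with $\max\{a,b\}=1$. Let $h$ have the regularity stated in Lemma \ref{classical} on $\R^N\times[-1,0]$. Suppose that $|h|\le M\jx$ there, and that
$$
h_t+a\Ds h=b|\n h|^\a\quad\text{in }B_1\times(-1,0].
$$
Then $|\n h|\le C(N,s,\a,M)$ in $B_{1/2}\times[-\frac12,0]$.
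\end{Lemma}

\begin{proof}
After subtracting $2M$, we have $-4M\le h\le0$ in $\overline B_1$ and $|h|\le3M\jx$. Let $0\le\zeta\le1$ be smooth, with compact support in $B_1\times(-1,0]$, and equal to $1$ on $B_{1/2}\times[-\frac12,0]$. For a constant $\Lambda$ fixed below, let
$$
G=\max_{\overline B_1\times[-1,0]}(\zeta|\n h|+\Lambda h),
$$
attained at $X_0=(x_0,t_0)$. It suffices to bound $G$, so assume $G>4\Lambda M$. Then $G\le G-\Lambda h\le2G$ in $\overline B_1$. Writing $\zeta_0=\zeta(X_0)$ and $\Gamma=|\n h(X_0)|$, we get $G\le\zeta_0\Gamma\le2G$.

Let $e=\n h(X_0)/\Gamma$ and $Y=\zeta_0\partial_eh+\Lambda h$. With $B=\a b|\n h|^{\a-2}\n h$,
$$
Y_t+a\Ds Y-B\cdot\n Y=-\Lambda(\a-1)b|\n h|^\a\quad\text{in }B_1\times(-1,0].
$$
The function $\zeta\partial_eh+\Lambda h$ has a maximum at $X_0$. Hence $\n Y=-\Gamma\n\zeta$ and $Y_t\ge-\Gamma\zeta_t$ at that point. Choosing $\Lambda(\a-1)=1+\a\|\n\zeta\|_\infty$, we obtain
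\begin{equation}\label{be1}
a\Ds Y(X_0)+b\Gamma^\a\le C_1\Gamma,\qquad C_1=\|\zeta_t\|_\infty .
\end{equation}

We now bound $\Ds Y(X_0)$ from below, working at time $t_0$. Let $\varrho=\sigma\zeta_0$, where $\sigma\in(0,1)$ satisfies $\sigma\|\n\zeta\|_\infty\le\frac12$. In $B_\varrho(x_0)$ we have $\zeta\ge\zeta_0/2$ and $|\n h|\le4G/\zeta_0$. The function $\omega=\zeta_0/\zeta-1$ vanishes at $x_0$ and satisfies $|\n^k\omega|\le C\zeta_0^{-k}$ in this ball, for $k=1,2$. Since $\zeta\partial_eh\le G-\Lambda h$, for $|y|<\varrho$ we have
$$
Y(x_0+y)-G\le\big[\omega\,(G-\Lambda h)\big](x_0+y)\le \xi\cdot y+CG\zeta_0^{-2}|y|^2
$$
for some vector $\xi$. Therefore
$$
\mathrm{P.V.}\int_{|y|<\varrho}\frac{G-Y(x_0+y)}{|y|^D}\,dy\ge-C\sigma^2G\varrho^{-2s}.
$$
In the region $|y|>\varrho$, we integrate $\partial_eh$ by parts and use $|h|\le3M\jx$ and $2s>1$:
$$
\Big|\int_{|y|>\varrho}\frac{Y(x_0+y)}{|y|^D}\,dy\Big|\le C\zeta_0\varrho^{-1-2s}+C\varrho^{-2s}\le C\sigma^{-1}\varrho^{-2s}.
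$$
As $Y(X_0)=G$, it follows that
$$
\Ds Y(X_0)\ge\varrho^{-2s}(c_0G-C\sigma^2G-C\sigma^{-1}),
$$
with $c_0>0$ and $C$ independent of $\sigma$. Fix $\sigma$ so that $C\sigma^2\le c_0/4$ and $c_0\sigma^{-2s}\ge8C_1$. If $G\le4C/(c_0\sigma)$, we are done. Otherwise,
$$
\Ds Y(X_0)\ge\tfrac12c_0\sigma^{-2s}\zeta_0^{-2s}G\ge2C_1\Gamma .
$$
Then \eqref{be1} excludes $a=1$. So $b=1$, and \eqref{be1} gives $G\le\Gamma\le C_1^{1/(\a-1)}$.
\end{proof}

\subsection{A pointwise estimate}
In the next statement the source enters only through a supersolution $z$, and only a lower bound on $z$ is required. In particular, the constants do not depend on $\sup z$.

\begin{Proposition}\label{point}
For every $\beta\in(0,1)$ there are $\theta\in(0,\frac14]$ and $A\ge1$, depending only on $N,s,\a,\beta$, with the following property. Let $0<r_0\le1$ and $K_0>0$. Let $u,z$ be regular in $S=\R^N\times[t_0-r_0^{2s},t_0]$, with
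\begin{equation}\label{p1}
0\le Lu-|\n u|^\a\le Lz-A|\n z|^\a\quad\text{in }S\cap\{|x-x_0|<2r_0\}.
\end{equation}
Put $X_0=(x_0,t_0)$ and assume that, in $S$,
\begin{gather}
u\ge u(X_0)-K_0r_0,\qquad u-z\le(u-z)(X_0)+K_0r_0,\label{p2}\\
z(X)\ge z(X_0)-\theta\big(K_0\|X-X_0\|+K_0^\a(t_0-t)\big).\label{p3}
\end{gather}
Then $u(x,t_0)\ge u(X_0)-\theta^{-1}K_0|x-x_0|^\beta$ for all $x\in\R^N$.
\end{Proposition}

\begin{proof}
We may assume that $X_0=0$ and $u(0)=z(0)=0$. Let $\theta\le\frac14$, $A=(4/\theta)^{\a-1}$ and
$$
\tau(r,K)=\min\{r^{2s},rK^{1-\a}\}.
$$
Denote by $\mathcal P(r,K)$ the property
$$
\max\{-u,\,u-z\}\le K\max\{r,|x|\}\quad\text{in }\R^N\times[-\tau(r,K),0].
$$
By \eqref{p2}, $\mathcal P(r_0,K_0)$ holds. We claim that there is $C_0\ge1$, independent of $\theta$, such that
\begin{equation}\label{step}
\mathcal P(r,K)\ \Longrightarrow\ \mathcal P(\theta r,C_0K)\qquad\text{for }r\le r_0,\ K\ge K_0 .
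\end{equation}
Granting this, choose $\theta$ with $C_0\theta\le\theta^\beta$. If $\theta^{k+1}r_0<|x|\le\theta^kr_0$, then
$$
-u(x,0)\le(C_0\theta)^kK_0r_0\le K_0(\theta^kr_0)^\beta\le\theta^{-1}K_0|x|^\beta .
$$
For $|x|>r_0$ the conclusion follows from \eqref{p2}. It remains to prove \eqref{step}. The constants $C$ below depend only on $N,s,\a$.

\emph{Step 1: rescaling.} With $\tau=\tau(r,K)$, set
$$
v=\frac{u(rx,\tau t)}{Kr},\quad w=\frac{z(rx,\tau t)}{Kr},\quad a=\frac\tau{r^{2s}},\quad b=\frac{\tau K^{\a-1}}r,\quad L_a=\partial_t+a\Ds .
$$
Then $\max\{a,b\}=1$. For $-1\le t\le0$ we have
$$
0\le L_av-b|\n v|^\a\le L_aw-Ab|\n w|^\a\quad\text{in }B_2,
$$
$$
v\ge-\jx,\qquad v-w\le\jx,\qquad w\ge-3\theta\jx\quad\text{in }\R^N .
$$

\emph{Step 2: a subsolution below $v$.} Let $\Phi=4\jx+C(1+t)$, with $C$ so large that $L_a\Phi\ge8^\a$ for every $a\le1$. Put
$$
\underline v=(1+\theta)(v-w)-\theta\Phi .
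$$
The bounds in Step 1 give $\underline v\le\jx$ and $\underline v-v=\theta(v-w)-w-\theta\Phi\le0$. Moreover,
$$
\n v=\frac1{1+\theta}\n\underline v+\frac\theta{1+\theta}\Big(\n\Phi+\frac{1+\theta}\theta\n w\Big).
$$
By convexity and the choice of $A$,
$$
(1+\theta)|\n v|^\a\le|\n\underline v|^\a+8^\a\theta+(1+\theta)A|\n w|^\a .
$$
Hence, in $B_2$,
$$
L_a\underline v\le(1+\theta)b(|\n v|^\a-A|\n w|^\a)-8^\a\theta\le b|\n\underline v|^\a .
$$

\emph{Step 3: a solution between $\underline v$ and $v$.} The function $g_0=\max\{\underline v,\min\{v,0\}\}$ is bounded and Lipschitz, with $\underline v\le g_0\le v$ and $|g_0|\le\jx$. Choose a smooth $g$, with bounded derivatives, such that $|g-g_0|\le\theta$. Let $W\ge0$ be smooth, equal to $0$ in $B_1$ and to a constant $W_0$ outside $B_2$. By Lemma \ref{classical} we can solve
$$
L_ah+W(h-g)=b|\n h|^\a\ \text{ in }\R^N\times(-1,0],\qquad h(\cdot,-1)=g(\cdot,-1).
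$$
For $W_0$ large, $v+2\theta$ is a supersolution and $\underline v-2\theta$ is a subsolution of this problem. In $B_2$, this follows from Steps 1 and 2. Outside $B_2$, the term containing $W$ has the right sign and size at least $W_0\theta$, while the other terms are bounded. Also, $\Phi$ is a supersolution and $-\Phi$ is a subsolution. Thus
\begin{equation}\label{between}
\underline v-2\theta\le h\le v+2\theta,\qquad|h|\le\Phi\le C\jx .
\end{equation}
In particular $|h(0,0)|\le C\theta$, because $v(0,0)=w(0,0)=0$.

\emph{Step 4: conclusion.} By Lemma \ref{bern} and \eqref{between}, $|h(x,t)-h(0,t)|\le C|x|$ for $x\in\R^N$ and $-\frac12\le t\le0$. Let $\rho_\theta(x)=\theta^{-N}\rho(x/\theta)$ be a mollifier supported in $B_\theta$. Since $\int\Ds\rho_\theta=0$ and $\int|x|\,|\Ds\rho_\theta|\le C\theta^{1-2s}$, the equation gives
$$
\Big|\frac d{dt}\int h\rho_\theta\,dx\Big|\le C(a\theta^{1-2s}+b).
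$$
Let $\tau'=\min\{\theta^{2s}/a,\theta/b\}$, so that $\tau'\le\theta$. We obtain $|h|\le C\max\{\theta,|x|\}$ in $\R^N\times[-\tau',0]$. By \eqref{between}, in the same set,
$$
-v\le2\theta-h\le C\max\{\theta,|x|\},\qquad(1+\theta)(v-w)\le h+2\theta+\theta\Phi\le C\max\{\theta,|x|\}.
$$
Since $\tau\tau'=\tau(\theta r,K)\ge\tau(\theta r,C_0K)$, this proves \eqref{step}.
\end{proof}

\subsection{Higher integrability}
Let $0\le f\in L^m(\O_T)$. We impose the exterior condition by penalization. Let $u_\e$ be the solution, given by Lemma \ref{classical}, of
\begin{equation}\label{app}
Lu_\e+k_\e(1-\psi_{4\e})u_\e=|\n u_\e|^\a+f^\e\ \text{ in }\R^N\times(0,T],\qquad u_\e(\cdot,0)=0 .
\end{equation}
For any $k_\e\ge0$ we have $0\le u_\e\le M_\e:=T\sup f^\e$. Choose $k_\e$ so large that $\e+M_\e\psi_{2\e}$ is a supersolution of \eqref{app} in $\{\d<4\e\}$. By comparison,
\begin{equation}\label{out}
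u_\e\le\e\quad\text{in }\{\d\le2\e\}.
\end{equation}
A second comparison, in $\{\d>2\e\}$ and using \eqref{moll}, shows that
\begin{equation}\label{min}
u_\e\le Z^\e+\e\ \text{ in }\R^N\times[0,T']\quad\text{for every supersolution $Z$ in }\O_{T'}.
\end{equation}

\begin{Theorem}\label{grad}
There is $p_1>\a$ such that, for every compact $E\subset\O_T$, the family $\n u_\e$ is bounded in $L^{p_1}(E)$ for small $\e$. Moreover, $u_\e$ and $\n u_\e$ are relatively compact in $L^1(E)$.
\end{Theorem}

\begin{proof}
\emph{Step 1: estimates in $L^1$.} By \eqref{min} and Proposition \ref{barrier}, $u_\e(\cdot,t)$ is bounded in $(L^1+L^\infty)(\R^N)$, uniformly in $t$ and $\e$. On any compact subset of $\O$, the penalization vanishes for small $\e$. Testing \eqref{app} with a nonnegative function in $C_c^\infty(\O)$, we find that $\mu_\e=|\n u_\e|^\a+f^\e$ is bounded in $L^1(\O'\times(0,T))$ for every $\O'\Subset\O$.

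Let $\chi,\chi_1\in C_c^\infty(\O)$, with $\chi_1=1$ near the support of $\chi$. For $w=\chi_1u_\e$,
$$
\mathcal C_\chi w=w\Ds\chi-a_{N,s}\int\frac{(\chi(x)-\chi(y))(w(x)-w(y))}{|x-y|^D}\,dy ,
$$
so $\|\mathcal C_\chi w\|_{L^1(\R^N)}\le C\|w\|_{W^{1,1}}$. The function $\mathcal C_\chi((1-\chi_1)u_\e)$ is bounded by $C|\chi|$. Hence $\chi u_\e=P*h_\e$, where $h_\e=\chi\mu_\e+\mathcal C_\chi u_\e$ is bounded in $L^1(\R^N\times(0,T))$.

Since $P$ and $\n P$ belong to $L^1(\R^N\times(0,T))$, compactness follows from the Riesz--Kolmogorov theorem. Also, for small $y$,
\begin{equation}\label{trans}
\|\n u_\e(\cdot+y,\cdot)-\n u_\e\|_{L^1(E)}\le C\int_0^\infty\min\{t^{-1/2s},|y|t^{-1/s}\}\,dt=C|y|^{2s-1}.
\end{equation}

\emph{Step 2: the exceptional set.} Let $\sigma=\min\{p,\a+N\}>\a$, and let $E'\subset\O_T$ be a compact neighborhood of $E$. Fix $\beta\in(0,1)$, and let $\theta,A$ be given by Proposition \ref{point}. We claim that, for large $K$ and small $\e$, there is $E_K\subset E'$ with $|E_K|\le CK^{-\sigma}$ such that
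\begin{equation}\label{good}
u_\e(x,t_0)\ge u_\e(X_0)-\theta^{-1}K|x-x_0|^\beta\qquad\text{for }X_0\in E'\setminus E_K,\ x\in\R^N .
\end{equation}
The constant $C$ and the lower bound on $K$ are independent of $\e$.

For any $z$ given by Proposition \ref{barrier}, any $\eta>0$ and $t\le t_0$, Lemma \ref{lin}(3) yields
\begin{equation}\label{zlow}
z^\eta(X_0)-z^\eta(X)\le C\|X-X_0\|\,(I_{2s-1}\Theta)^\eta(X_0)+(t_0-t)\,\mathcal M_1\lambda^\eta(t_0),
\end{equation}
where $\mathcal M_1$ is the uncentered maximal operator on $\R$.

Suppose first that $\a\le2s$. Take $z$ from Proposition \ref{barrier} with $h=f$, and fix a small $r_0$ depending on $E'$. By \eqref{moll}, the pair $u_\e,z^\e$ satisfies \eqref{p1} around every $X_0\in E'$. We have $0\le u_\e\le z^\e+1$ and
$$
z^\e(X_0)\le C(I_{2s-1}\Theta)^\e(X_0)+\lambda T,
$$
with $\lambda$ constant. Together with \eqref{zlow}, this shows that \eqref{p2} and \eqref{p3} hold with $K_0=K$ if $K$ is large and $(I_{2s-1}\Theta)^\e(X_0)\le cK$, for a small $c>0$. By \eqref{b1}, this condition fails on a set of measure at most $CK^{-p}$.

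Suppose now that $\a>2s$. Here we localize the source, in order to improve on the weak $L^1$ bound for $\mathcal M_1\lambda$. By \eqref{out}, \eqref{min} and \eqref{b2}, $0\le u_\e\le C$. Put $r_0=C_2/K$, with $C_2$ chosen below. Cover the spatial projection of $E'$ by finitely many balls $B_{r_0}(x_i)$ centered in it, so that the balls $B_{4r_0}(x_i)$ have bounded overlap. For large $K$, these lie in a fixed compact subset of $\O$.

Apply Proposition \ref{barrier} to $h_i=f^\e\one_{B_{4r_0}(x_i)}$, obtaining $z_i,\Theta_i,\lambda_i$. Since $f^\e$ is uniformly continuous, we can take $\eta$, depending on $\e$ and $K$, so small that $h_i^\eta\ge f^\e-1$ in $B_{3r_0}(x_i)\times[0,T]$. Then the pair $u_\e$, $z_i^\eta+t$ satisfies \eqref{p1} around every $X_0\in E'$ with $x_0\in B_{r_0}(x_i)$.

We have $z_i^\eta\ge0$ and, by \eqref{b2}, $z_i^\eta(X_0)\le C(1+\|f\|_m^m)$. Hence \eqref{p2} holds with $K_0=K$ if $C_2$ is a large constant. By \eqref{zlow}, for large $K$, \eqref{p3} holds unless
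$$
(I_{2s-1}\Theta_i)^\eta(X_0)>cK\qquad\text{or}\qquad\mathcal M_1\lambda_i^\eta(t_0)>cK^\a .
$$
By \eqref{b1}, \eqref{b2} and the weak type inequality for $\mathcal M_1$, these points have total measure at most
$$
C\sum_i\big(K^{-p}\|h_i\|_q^q+r_0^NK^{-\a}\|h_i\|_m^m\big)\le C(K^{-p}+K^{-\a-N}).
$$
In both cases, Proposition \ref{point} proves the claim.

\emph{Step 3: conclusion.} Let $e$ be a coordinate vector, $\varrho=K^{-\sigma/(2s-1)}$, and
$$
\mathcal D(x,t)=\frac{u_\e(x+\varrho e,t)-u_\e(x,t)}\varrho .
$$
Applying \eqref{good} at both points, we get $|\mathcal D|\le CK\varrho^{\beta-1}$ in $E$, outside a set of measure $2|E_K|$. By \eqref{trans}, $\|\mathcal D-\partial_eu_\e\|_{L^1(E)}\le C\varrho^{2s-1}=CK^{-\sigma}$. Therefore, for all large $K$,
$$
\Big|\Big\{X\in E:\ |\partial_eu_\e|>CK^{1+\frac{(1-\beta)\sigma}{2s-1}}\Big\}\Big|\le CK^{-\sigma}.
$$
The exponent $\sigma$ does not depend on $\beta$. Taking $\beta$ close to $1$, we obtain the result for any $p_1\in(\a,\sigma)$.
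\end{proof}

\section{Non existence results}\label{S5}

In this section, supersolutions are taken to vanish outside $\O$, which is no loss of generality.

\subsection{Interior singularities. Proof of Theorem \ref{T2}}
Let $\ell=\min\{2s,\kappa\}$, so that $m_c=(N+\ell)/\kappa$. For $X_0=(x_0,t_0)$, put
$$
d_{X_0}(x,t)=|x-x_0|+|t-t_0|^{1/\ell}.
$$
The set $\{d_{X_0}<r\}$ has measure $cr^{N+\ell}$.

\begin{Proposition}\label{nec}
Suppose that \eqref{P} has a supersolution $Z$ in $\O_{T'}$, and let $X_0\in\O_{T'}$. If $0<\nu<N+\ell-\kappa$, then $f\,d_{X_0}^{-\nu}$ is integrable near $X_0$. If $\kappa=D$, then $f\log(1/d_{X_0})$ is integrable near $X_0$.
\end{Proposition}

\begin{proof}
Assume $x_0=0$. In the first case let $F(r)=r^{-\nu}$, and note that $\nu<N$. In the second, let $\nu=0$ and $F(r)=\log(1/r)$. Choose a smooth function $\phi$, positive in $B_1$ and equal to $F(|x|)$ outside $B_{1/2}$, such that $\int(\phi-F(|x|))\,dx=0$. Define
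$$
\phi_r(x)=r^{-\nu}\phi(x/r)\ \text{ if }\nu>0,\qquad\phi_r(x)=\log(1/r)+\phi(x/r)\ \text{ if }\nu=0 .
$$
Then $\phi_r=F(|x|)$ outside $B_r$, and $\int(\phi_r-F(|x|))\,dx=0$ for every $r$. So $\partial_r\phi_r$ is supported in $B_r$, has mean zero, and is bounded by $Cr^{-\nu-1}$. By Poincar\'e's inequality, for a.e.\ $t$,
\begin{equation}\label{n1}
\Big|\int Z\,\partial_r\phi_r\,dx\Big|\le Cr^{-\nu}\int_{B_r}|\n Z|\,dx .
\end{equation}

Fix a small $R_0$ with $B_{3R_0}\subset\O$, and $0\le\chi\in C_c^\infty(B_{3R_0})$ equal to $1$ on $B_{2R_0}$. For $r\le R_0/2$, put $w_r=\chi\phi_r\ge0$ and $d=|x|+r$. Then $w_r\ge cF(d)$ in $B_{2R_0}$, and $|\n w_r|\le Cd^{-\nu-1}$ in $\R^N$. Taking Fourier transforms, one checks that
$$
\Ds w_r=-\operatorname{div}J_r,\qquad J_r(x)=c_{N,s}\int(w_r(x)-w_r(y))\frac{x-y}{|x-y|^D}\,dy .
$$
If $|x-y|\le d/2$, then $|w_r(x)-w_r(y)|\le Cd^{-\nu-1}|x-y|$. Otherwise, $|x-y|\ge c(d+|y|)$ and $|w_r(x)-w_r(y)|\le Cd^{-\nu}(1+|F(|y|/d)|)$. Since $2s>1$ and $\nu<N$, it follows that $|J_r|\le Cd^{1-2s-\nu}$.

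Outside $B_{R_0}$, $\Ds w_r$ is bounded uniformly in $r$. Write $Z=\chi_1Z+(1-\chi_1)Z$, with $\chi_1\in C_c^\infty(B_{2R_0})$ equal to $1$ on $B_{R_0}$, and integrate the first part by parts. This gives
\begin{equation}\label{n2}
\int Z\Ds w_r\,dx\le C\int_\O Z\,dx+C\int_{B_{2R_0}}|\n Z|\,d^{1-2s-\nu}\,dx .
\end{equation}

Now let $r(t)=(\e^2+|t-t_0|^2)^{1/2\ell}$. Near $t_0$ we have $|r'|\le Cr^{1-\ell}\le Cr^{1-2s}$. We use $\varphi=\eta(t)w_{r(t)}(x)$ in \eqref{sup}, where $\eta\ge0$ has small support and equals $1$ near $t_0$. On the support of $\eta'$, the function $w_{r(t)}$ is bounded uniformly in $\e$. So \eqref{n1} and \eqref{n2} give
$$
\iint(|\n Z|^\a+f)\varphi\le C+C\int\eta\int_{B_{2R_0}}|\n Z|\,d^{1-2s-\nu}\,dx\,dt .
$$
By Young's inequality,
$$
\iint f\varphi\le C+C\int\eta\int_{B_{2R_0}}d^{-\kappa-\nu\a'}F(d)^{1-\a'}\,dx\,dt .
$$
The last integrand is decreasing in $d$ for small $d$, and $d\ge d_{X_0}$. If $\nu>0$, it is at most $d_{X_0}^{-\kappa-\nu}$, which is integrable because $\kappa+\nu<N+\ell$. If $\nu=0$, it is at most $d_{X_0}^{-D}\log(1/d_{X_0})^{1-\a'}$, which is integrable because $\ell=2s$ and $\a'=D/(2s-1)>2$. We let $\e\to0$ and apply Fatou's lemma.
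\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $x_0\in\O$, and let $d_k=d_{X_k}$ with $X_k=(x_0,2^{-k}T)$, $k\ge1$.

If $1\le m<m_c$, choose $\omega$ with $\kappa<\omega<(N+\ell)/m$. Then $f=\sum_k2^{-k}d_k^{-\omega}$ belongs to $L^m(\O_T)$. The number $\nu=N+\ell-\omega$ lies in $(0,N+\ell-\kappa)$, and $fd_k^{-\nu}$ is not integrable near $X_k$.

If $\a=\frac D{N+1}$ and $m=1$, take $f=\sum_k2^{-k}d_k^{-D}(1+|\log d_k|)^{-2}$. This function belongs to $L^1(\O_T)$, and $f\log(1/d_k)$ is not integrable near $X_k$.

Every $\O_{T'}$ contains some $X_k$, so Proposition \ref{nec} excludes a supersolution in both cases.
\end{proof}

\subsection{A necessary condition for zero trace}
Choose coordinates near a point $0\in\partial\O$ in which $\O=\{\varrho>0\}$, where $\varrho=x_N-\Upsilon(x')$ and $\Upsilon\in C^{1,1}$. Then $\varrho\asymp\d$ in $\O$ near $0$. For small $r$, put
$$
S_r=\{|x'|<r,\ r/2<\varrho<r\}\times(r^{2s},2r^{2s}),\qquad|S_r|=cr^D .
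$$

\begin{Proposition}\label{necb}
Let $\a>2s$. There are $C,r_1>0$, depending only on $\O,s,\a$, with the following property. If \eqref{P} has a supersolution $Z\in L^1(0,T';W^{1,1}_0(\O))$, then
$$
\iint_{S_r}f\le Cr^{D-\kappa}\qquad\text{whenever }r\le r_1\text{ and }3r^{2s}\le T'.
$$
\end{Proposition}

\begin{proof}
Fix $a$ with $2s-1<a<\min\{1,\a-1\}$, and an integer $k>\max\{2,\a'\}$. Let $\xi_1$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $0\le\xi_2\in C_c^\infty(\{|x'|<2\}\times(0,3))$ be equal to $1$ on $\{|x'|\le1\}\times[1,2]$. Set
$$
\sigma=\varrho_+/r,\qquad\Xi=\xi_1(\sigma)\,\xi_2(x'/r,t/r^{2s}),\qquad\zeta=\sigma^{a/k}\Xi,\qquad\varphi=\zeta^k,
$$
with $\Xi$ extended by zero outside the coordinate neighborhood. By \eqref{split}, $|L^*\zeta|\le Cr^{-2s}\sigma^{a/k-2s}$ where $\zeta>0$. By the convexity of the $k$-th power,
$$
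L^*\varphi\le k\zeta^{k-1}L^*\zeta\le Cr^{-2s}\sigma^{a-2s}\Xi^{k-1}\quad\text{in }\O_{T'} .
$$

The functions $\psi_\e\varphi$ are $C^{1,1}$ and compactly supported in $\O_{T'}$, so they can be used in \eqref{sup}. For fixed $r$, \eqref{split} gives $|L^*(\psi_\e\varphi)|\le C_r\d^{a-2s}$. Also, $Z\d^{a-2s}$ is integrable, because $Z\in L^1(0,T';W^{1,1}(\O))$ and $2s-a<1$. Letting $\e\to0$, we get
\begin{equation}\label{n3}
\iint(|\n Z|^\a+f)\varphi\le Cr^{1-2s}\iint_{\O_{T'}}\frac Z\varrho\,\sigma^{a+1-2s}\Xi^{k-1}<\infty .
\end{equation}

For $a<\a-1$ and $y(0)=0$, Hardy's inequality states that
$$
\int_0^l|y|^\a\varrho^{a-\a}\,d\varrho\le C\int_0^l|y'|^\a\varrho^a\,d\varrho,
$$
with $C$ independent of $l$. Integrating in $l$ shows that it remains true with the nonincreasing factor $\xi_1^k$ on both sides. Since $Z$ has zero trace, we can apply it on almost every vertical line, and we obtain $\iint(Z/\varrho)^\a\varphi\le C\iint|\n Z|^\a\varphi$. Young's inequality in \eqref{n3} now gives
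$$
\iint f\varphi\le Cr^{-\kappa}\iint_{\O_{T'}}\sigma^{a-\kappa}\Xi^{k-\a'}\le Cr^{D-\kappa},
$$
because $a-\kappa>a-2s>-1$. Finally, $\varphi\ge\frac12$ on $S_r$.
\end{proof}

\section{The existence results}\label{S6}

\subsection{Global weak solutions. Proof of Theorem \ref{T1}}
Extend $f$ by zero, and perform the construction of Section \ref{S4} on $(0,T_1)$, with $T_1=T+1$. Let $z$ be the supersolution given by Proposition \ref{barrier} for $h=f$ and $A=1$.

\emph{Step 1: passage to the limit.} By Theorem \ref{grad}, along a sequence $\e\to0$ we have $u_\e\to u$ in $L^1_{loc}(\O_{T_1})$ and $\n u_\e\to\n u$ in $L^\a_{loc}(\O_{T_1})$. Since $0\le u_\e\le z^\e+\e$, the convergence of $u_\e$ holds in $L^1(\O_{T_1})$. By \eqref{out}, $u_\e\to0$ uniformly outside $\O$. Hence $u$, extended by zero, satisfies
\begin{equation}\label{dis}
Lu=\mu:=|\n u|^\a+f\quad\text{in }\mathcal D'(\O_{T_1}).
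\end{equation}
By \eqref{min}, $u$ lies below every supersolution. In particular $u\le z$, so $u$ is bounded if $\a>2s$. In all cases $u\d^{-s}\in L^1(\O_{T_1})$, by Lemma \ref{lin}(2).

\emph{Step 2: the representation formula.} Let $0\le\varphi\in C_c^\infty(\O_{T_1})$ and $\phi=\G^*\varphi$. We test \eqref{dis} with $\psi_\e\phi$ times a cutoff vanishing near $t=0$. The cutoff can be removed, since $\|z(\cdot,t)\|_{L^1(\O)}\to0$ as $t\to0$. This gives
\begin{equation}\label{rep}
\iint\mu\,\psi_\e\phi=\iint u\,(\psi_\e\varphi+\mathcal C_{\psi_\e}\phi).
\end{equation}
We estimate the commutator at $x\in\O$ by means of Lemma \ref{lin}(4).

If $\d(x)>4\e$, only points with $\d(y)\le2\e$ contribute. There $\phi(y)\le C\e^s$ and $|x-y|\ge\d(x)/2$. So $|\mathcal C_{\psi_\e}\phi(x)|\le C\e^s\d^{-2s}(x)$.

If $\d(x)\le4\e$, the region $|x-y|\ge\e/4$, where $\phi(y)\le C|x-y|^s$, contributes at most $C\e^{-s}$. The region $|x-y|<\e/4$ contributes only if $\d(x)\ge3\e/4$. In that case $\phi\le C\e^s$ and $|\n\phi|\le C\e^{s-1}$ in this region, and Taylor's formula bounds the principal value by $C\e^{s-2}\e^{2-2s}=C\e^{-s}$.

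Thus $|\mathcal C_{\psi_\e}\phi|\le C\d^{-s}$, and $\mathcal C_{\psi_\e}\phi\to0$ pointwise in $\O$. Let $\e=2^{-k}\to0$ in \eqref{rep}, using monotone convergence on the left and dominated convergence on the right. We obtain $\iint\mu\,\G^*\varphi=\iint u\varphi$, that is, $u=\G\mu$.

\emph{Step 3: integrability and continuity.} Take $\varphi\not\equiv0$ supported in $\O\times(T,T_1)$. By Lemma \ref{known}(2), $\G^*\varphi\ge c\d^s$ in $\O_T$, so $\mu\d^s\in L^1(\O_T)$. The Dirichlet semigroup is bounded and strongly continuous on $L^1(\O,\d^sdx)$, since the first eigenfunction is comparable to $\d^s$. Hence $u\in C([0,T];L^1(\O,\d^sdx))$. As $0\le u\le z$ and $z\in C([0,T];L^1(\O))$, the functions $u(\cdot,t)$ are equi-integrable. Therefore $u\in C([0,T];L^1(\O))$, and $u$ is a weak solution. \qed

\subsection{Solutions with zero trace. Proof of Theorem \ref{T3}}
We begin with the negative statements, in which $\a>2s$. For a large constant $f$, Proposition \ref{necb} with a fixed $r$ excludes supersolutions in $L^1(0,T;W^{1,1}_0(\O))$. If $m<m_*$, take
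$$
f=\sum_{j\ge j_0}j\,r_j^{-\kappa}\one_{S_{r_j}},\qquad r_j=2^{-j},
$$
with $j_0$ large. Then $\|f\|_m\le C\sum_jj\,r_j^{D/m-\kappa}<\infty$, while $r_j^{\kappa-D}\iint_{S_{r_j}}f\to\infty$. Proposition \ref{necb} proves (3).

For the positive statements we have $m\ge m_*$, and we may assume $m<\infty$.

\emph{Step 1: reduction.} It suffices to find a supersolution $Z$ in $\O_{T'}$ with $Z\d^{-2s}\in L^1(\O_{T'})$. Indeed, by minimality, $u\d^{-2s}$ is then integrable. By \eqref{dis} and \eqref{split} with $c=0$,
$$
\iint_{\O_{T'}}|\n u|^\a\psi_\e\le\int_\O u(x,T')\,dx+C\iint_{\O_{T'}}u\,\d^{-2s}.
$$
So $\n u\in L^\a(\O_{T'})$. For a.e.\ $t$, the function $u(\cdot,t)$ belongs to $W^{1,\a}(\O)$, and its trace is zero because $u(\cdot,t)/\d\in L^1(\O)$. By Poincar\'e's inequality, $u\in L^\a(0,T';W^{1,\a}_0(\O))$.

\emph{Step 2: small data.} Since $\gamma<s<1$, we can choose $q\in[1,m]$ with $q\gamma<1$, and with $q>1$ unless $m=1$. Let $g\ge0$ have small $L^m$ norm. By \eqref{emb} and Corollary \ref{fix}, we can solve $\Theta=g+A(\J_1\Theta)^\a$. For a suitable fixed $A$, Lemma \ref{lin} shows that $Z_g=\G\Theta$ is a supersolution with datum $g$, and that $Z_g\d^{-2s}\in L^1(\O_T)$. Taking $g=f\one_{\{t<T'\}}$ with $T'$ small proves (2).

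\emph{Step 3: large constant data for $\a\le2s$.} Let $\phi_0$ be as in Lemma \ref{known}(3), fix $\vartheta\in(\frac{2s-1}s,1)$, and put
$$
\Psi=H(\phi_0),\qquad H(\xi)=c\log\big(1+(k\xi)^\vartheta\big),\qquad c,k>0 .
$$
The function $H$ is concave and increasing, $H(0)=0$, and $\xi H'(\xi)\le\vartheta\min\{c,H(\xi)\}$. For $x\in\O$, concavity gives
$$
\Psi(x)-\Psi(y)\ge H'(\phi_0(x))\big(\phi_0(x)-\phi_0(y)\big)+(1-\vartheta)\Psi(x)\one_{\R^N\setminus\O}(y).
$$
Since $\Ds\phi_0=1$ and $\a\le2s$, we obtain in $\O$
$$
\Ds\Psi\ge c_1\Psi\d^{-2s},\qquad|\n\Psi|^\a\le C\min\{c,\Psi\}^\a\d^{-\a}\le Cc^{\a-1}\Psi\d^{-2s},
$$
with $c_1,C$ independent of $c$ and $k$. Fix $c$ with $Cc^{\a-1}\le c_1/2$. By concavity again, $\Psi\d^{-2s}\ge c_2H(\sup\phi_0)$, which tends to infinity with $k$. So, given $M>0$, we can choose $k$ such that
$$
\Ds\Psi\ge|\n\Psi|^\a+2M\quad\text{in }\O.
$$
Moreover, $\Psi\d^{-2s}\le C_k\d^{s\vartheta-2s}\in L^1(\O)$.

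\emph{Step 4: arbitrary data for $\a\le2s$.} Choose $M$ so large that Step 2 applies to $g=2(f-M)_+$. By convexity, $Z=\frac12(Z_g+\Psi)$ is a supersolution of \eqref{P} in the whole of $\O_T$, and $Z\d^{-2s}\in L^1(\O_T)$. Step 1 now proves (1). \qed

\end{document}
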